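\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathrm{N}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\step}[1]{\par\medskip\noindent{\sl #1}\par\smallskip}

\newtheorem{lem}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\title{On the multiplicities of conjugacy class sizes of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
Let $k(G)$ be the number of conjugacy classes of a finite group $G$, and let $m(G)$ be the largest number of classes of equal size.
We prove that $G$ has at most $m(G)^{1+o(1)}$ distinct class sizes. Consequently, at least $k(G)^{1/2-o(1)}$ classes of $G$ have the same size.
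If the Frattini subgroup of $G$ is trivial, then $k(G)^{1-o(1)}$ classes have the same size.

\section*{Introduction}

Throughout, groups are finite. Let $k(G)$ be the number of conjugacy classes of $G$, let $\N(G)$ be the set of their sizes, and let $m(G)$ be the largest number of classes that have the same size. Thus $k(G)\le m(G)\,|\N(G)|$.

Groups with $m(G)=1$ are known as $ah$-groups. Markel \cite{Markel} conjectured that $S_3$ is the only non-trivial one. The solvable case is due to Zhang \cite{Zhang} and to Kn\"orr, Lempken and Thielcke \cite{KLT}. Arad, Muzychuk and Oliver \cite{AMO} restricted the socle of a counterexample, Zhou and Gorshkov \cite{ZG} settled the case of $\{2,3,5\}$-groups, and Damele \cite{Damele} has recently proved the conjecture in general.

Behind the $S_3$-conjecture lies the question of how often the class sizes of a large group must be repeated. Jaikin-Zapirain \cite{Jaikin05} bounded the order of a solvable group $G$ in terms of $m(G)$. Nguyen \cite[Conjecture B]{Nguyen} conjectured such a bound for all groups. He proved it for simple groups, and he bounded $|G|$ in terms of the largest value of $m$ on the quotients of $G$. Craven \cite[Conjecture 3.4]{Craven} conjectured that even the average multiplicity $k(G)/|\N(G)|$ tends to infinity with $|G|$. He noted that this is known for $p$-groups, for solvable groups with trivial Frattini subgroup, and for groups of Lie type of bounded rank.

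We show that the largest multiplicity is always at least a fixed power of the class number.

\begin{maintheorem}
Let $\varepsilon>0$. With finitely many exceptions, every finite group $G$ has the following properties.

(a) $|\N(G)|\le m(G)^{1+\varepsilon}$ and $k(G)\le m(G)^{2+\varepsilon}$.

(b) If $\Phi(G)=1$, then $|\N(G)|\le k(G)^{\varepsilon}$, and hence $m(G)\ge k(G)^{1-\varepsilon}$.
\end{maintheorem}

Only finitely many groups have a given class number \cite{Landau}, so Nguyen's conjecture is a consequence of (a). Part (b) proves Craven's conjecture, in a much stronger form, for all groups with trivial Frattini subgroup. We do not settle his conjecture for arbitrary groups.

The examples of Lemma \ref{example} show that the exponent $2$ in (a) cannot be replaced by $3/2$. They also show that both exponents in (a) are optimal, provided that for every $\theta<1$ there are infinitely many primes $p$ for which $p-1$ has a prime divisor greater than $p^\theta$. This hypothesis holds if there are infinitely many Sophie Germain primes. It also follows from the Poisson--Dirichlet law for $p-1$, a proof of which was announced in September 2026; see \cite[Section 20.6]{Sehrawat}. The Main Theorem does not depend on it.

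The proof compares both $|\N(G)|$ and $m(G)$ with the product $\lambda$ of the $G$-chief lengths of the non-trivial subgroups $\rmO_p(G)$. We show that
\[
|\N(G)|\le \lambda\, k(G)^{o(1)} \qquad\text{and}\qquad m(G)\ge \lambda\, k(G)^{-o(1)}.
\]
The first inequality refines the comparison of $k(G)$ with the number of divisors of $|G|$ used in \cite{Jaikin05,Moreto}. Since $n!$ has far more divisors than $S_n$ has classes, we count orders of subgroups instead. For the second we find many classes with small centralizers, in the spirit of Jaikin-Zapirain's work on $p$-groups \cite{Jaikin05,Jaikin11}. The proof uses the classification of finite simple groups, but no computer calculations and no results on $ah$-groups.

\section{Preliminaries}

Logarithms are natural, and $c$, $C$ denote positive absolute constants which may change from line to line. We write $\R(G)$ for the solvable radical and $\F(G)$ for the Fitting subgroup of $G$. Let $a(G)$ and $b(G)$ be the products of the orders of the abelian and of the non-abelian composition factors of $G$. Let $\nu(G)$ be the number of distinct orders of subgroups of $G$, and $\tau(n)$ the number of divisors of $n$.

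A \emph{normal section} of $G$ is a group $X=A/B$ with $A,B\trianglelefteq G$, and $k_G(X)$ is the number of orbits of $G$ on $X$. A direct product of non-abelian simple groups is called \emph{semisimple}.

\begin{lem}\label{basic}
Let $X=A/B$ be a normal section of $G$, and let $g\in G$.

(a) $k_G(X)\le k(G)$, and so $|X|\le k(G)\,|G:\C_G(X)|$. If $X=X_1\times X_2$ with $G$-invariant factors, then $k_G(X)\ge k_G(X_1)k_G(X_2)$.

(b) $|\C_X(g)|\le|\C_A(g)|$, and $|\C_G(g)|\ge|\C_{G/B}(gB)|\ge |gA|\,|\C_X(g)|$, where $|gA|$ is the order of $gA$ in $G/A$.

(c) $k(A)\le k(G)\,|G:A|$ and $\nu(G)\le\nu(A)\nu(G/A)$.

(d) $a(G)$ divides the order of a solvable subgroup of $G$.
\end{lem}

\begin{proof}
Parts (a)--(c) are standard. For (d), suppose that $G$ is non-solvable. Let $M/\R(G)$ be a minimal normal subgroup of $G/\R(G)$, with Sylow $2$-subgroup $D/\R(G)$. The normalizer $G_1$ of $D$ is a proper subgroup which contains $\R(G)$ and satisfies $G_1M=G$. Hence $a(G)$ divides $a(G_1)$, and induction applies.
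\end{proof}

\begin{lem}[\cite{Pyber}, see also \cite{BMT}; \cite{Keller}, Theorem 3.1]\label{PK}
If $\R(G)=1$, then $\log|G|\le C(\log k(G))^C$. If $G$ is solvable and $\Phi(G)=1$, then $|G|\le k(G)^C$.
\end{lem}

For a non-abelian simple group $T$, let $k^*(T)$ be the number of orbits of $\Aut(T)$ on $T$, and put $\kappa(T)=\log k^*(T)$. Let $\mu(T)$ be the least degree of a faithful permutation representation of $T$. If $T$ is of Lie type, then $q$ is the order of its field of definition and $\ell$ is its untwisted rank, halved for the Suzuki and Ree groups. The following well-known facts come from the order formulas, the count of semisimple classes, and the Landazuri--Seitz bounds.

\begin{lem}[\cite{KL}, Chapter 5; \cite{LS}; \cite{Pyber}]\label{simple}
Let $T$ be a non-abelian simple group.

(a) $\Out(T)$ is solvable of bounded derived length, and $|\Out(T)|\le|T|$.

(b) If $T=A_n$, then $\kappa(T)\ge c\sqrt n$. If $T$ is of Lie type, then $\kappa(T)\ge c\,\ell\log q$ and $\log|T|\le C\ell^2\log q$. In all cases $\log|T|\le C\kappa(T)^3$.

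(c) If $T$ is of Lie type, then $\mu(T)\ge cq^\ell$, and $T$ has an abelian subgroup of order at least $q^{c\ell}$ and prime to $q$.

(d) If $T$ is alternating of degree $n$ or of Lie type of rank $n$, then $T$ has an elementary abelian $2$-section of rank at least $cn$.
\end{lem}

\begin{lem}[\cite{Isaacs}; \cite{MW}, Section 3; \cite{Dornhoff}; \cite{FT,LS}]\label{linear}
Let $U\le\GL_d(p)$, where $p$ is a prime.

(a) For $r\ne p$, every elementary abelian $r$-section of $U$ has rank at most $3d/2$.

(b) If $U$ is solvable and completely reducible, then $|U|\le p^{9d/4}$, the derived length of $U$ is $O(\log 2d)$, and $U$ has a characteristic abelian subgroup of index at most $C^d$.

(c) If $T$ is a simple section of $U$ of Lie type in characteristic different from $p$, then either $q^\ell\le Cd$, or $q$ is even and $\log|T|\le C\log^2 d$.
\end{lem}

The last assertion of (b) is Dornhoff's theorem, applied to a faithful complex representation of degree $d$ given by the Fong--Swan theorem. The subgroup is made characteristic by the Chermak--Delgado theorem, which at most squares the index.

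\begin{lem}\label{layers}
Suppose that the socle of $U/\R(U)$ has $n$ simple factors.

(a) $U$ has at most $2n$ non-abelian composition factors. They lie in $O(\log(n+2))$ semisimple factors of a characteristic series of $U$.

(b) $|U:\R(U)|\le b(U)^3$.

(c) If $U\le S_d$, then the sum of $\mu(T)$ over the non-abelian composition factors $T$ of $U$ is at most $2d$.
\end{lem}

\begin{proof}
Let $T_1\times\dots\times T_n$ be the socle of $U/\R(U)$. The quotient above it is an extension of a subgroup of $\prod\Out(T_i)$ by a subgroup $Q$ of $S_n$. Non-abelian simple groups have order divisible by $4$, so $Q$ has at most $n/2$ non-abelian composition factors. Taking radicals and socles alternately gives (a).

By Lemma \ref{basic}(d) and Dixon's bound for solvable permutation groups \cite{Dixon}, $a(Q)\le24^{n/3}$. Together with Lemma \ref{simple}(a) this gives (b).

If $U\le S_d$, then $U/\R(U)$ embeds in $S_d$ by \cite{KP}, and so $\sum\mu(T_i)\le d$ by \cite{EP}. In particular $n\le d/5$, and (c) follows by induction applied to $Q$.
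\end{proof}

\begin{lem}\label{orders}
For non-abelian simple groups $T$ we have $\log\nu(T)=o(\kappa(T))$ as $|T|\to\infty$.
\end{lem}

\begin{proof}
A group of Lie type over a field of order $p^g$ is a section of $\GL_d(p)$ with $d=O(\ell g)$. By Lemma \ref{simple}(b), it suffices to prove the following two assertions.

\step{(1) $\log\nu(S_n)=o(\sqrt n)$.}

Let $f(M)$ be the sum of the prime divisors of $M$, counted with multiplicity. The Hardy--Ramanujan estimate for partitions into primes \cite{HR} gives
\begin{equation}\label{HRbound}
\log|\{M\mid f(M)\le x\}|=O\bigl(\sqrt{x/\log x}\bigr).
\end{equation}
For $U\le S_n$ write $|U|=a(U)b_1b_2$, where $b_1$ comes from the alternating composition factors and $b_2$ from the other non-abelian ones. We count the possibilities for each factor.

A primitive solvable group of degree $d=r^e$ has order dividing $|\mathrm{AGL}_e(r)|$, and
\[
f(|\mathrm{AGL}_e(r)|)\le(e+e^2)r+r+\dots+r^e\le C(d-1).
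\]
By induction over orbits and blocks, $f(|S|)\le C(n-1)$ for every solvable $S\le S_n$. Hence $f(a(U))\le Cn$ by Lemma \ref{basic}(d), and \eqref{HRbound} applies.

By Lemma \ref{simple}(c), there are $O(x/\log x)$ non-alternating simple groups with $\mu\le x$. If they are listed by increasing $\mu$, then the $j$-th has $\mu\ge cp_j$, where $p_j$ is the $j$-th prime. By Lemma \ref{layers}(c) and \eqref{HRbound}, $b_2$ takes $\exp(o(\sqrt n))$ values.

Finally, $b_1=\prod_i(n_i!/2)$ with $\sum n_i\le2n$. Put $B=\lceil\sqrt{\log n}\,\rceil$, and round each $n_i$ down to a multiple $n_i'$ of $B$. Then $\prod n_i!=M\prod n_i'!$ with $f(M)\le2Bn$. There are $\exp(O(\sqrt{n/B}))$ choices for the non-zero $n_i'$, and $\exp(O(\sqrt{Bn/\log n}))$ choices for $M$. The number of indices $i$ is at most $n$. This proves (1).

\step{(2) $\log\nu(\GL_d(p))=o(D)$ as $D=d\log p\to\infty$.}

Let $U\le\GL_d(p)$. The $p$-part of $|U|$ takes at most $d^2$ values.

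The $p'$-part of $a(U)$ divides the order of a solvable $p'$-subgroup $S$, and $|S|\le e^{3D}$ by Lemma \ref{linear}(b). A Hall subgroup of $S$ for the primes greater than $d$ has only linear constituents over $\overline{\bbF}_p$. So it is abelian, and its order divides $\prod(p^{d_i}-1)$ for some partition $(d_i)$ of $d$. There are $\exp(O(\sqrt d))$ partitions. Once the partition is fixed, the primes dividing $|S|$ lie in a fixed set of size $t=O(D/\log D)$. Since $|S|$ has at most $5D$ prime factors, this leaves at most $\binom{\lceil5D\rceil+t}{t}=\exp(o(D))$ values for $a(U)_{p'}$.

It remains to count the multisets of non-abelian composition factors of $U$. For such a factor $T_0$, let $\alpha(T_0)\ge\log2$ be the logarithm of the largest order of an abelian $p'$-subgroup. An abelian $p'$-section of $U$ is an image of a nilpotent $p'$-subgroup. Hence $\sum\alpha(T_0)\le3D$ within any semisimple section. By Lemma \ref{layers}(a), the sum over all non-abelian composition factors is at most $M=O(D\log D)$.

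By Lemma \ref{linear}(c), the factors which are sporadic or of Lie type in characteristic other than $p$ belong to a list of $t'=O(D/\log D)$ groups. They form at most $\binom{\lceil2M\rceil+t'}{t'}=\exp(o(D))$ multisets.

Give weight $n$ to $A_n$, and weight $\ell g$ to a group of Lie type of rank $\ell$ over $\bbF_{p^g}$. By Lemma \ref{simple}(c), and because $A_n$ has large abelian $2$- and $3$-subgroups, the remaining factors have total weight $O(M)$. There are $O(x^2)$ groups of weight at most $x$. Counting separately the factors of weight at most $M^{1/3}$ and the $O(M^{2/3})$ heavier ones, we obtain $\exp(O(M^{2/3}\log M))=\exp(o(D))$ multisets.
\end{proof}

\begin{lem}\label{chief}
Let $X\cong T^s$ be a non-abelian chief factor of $G$, and put $\kappa=\kappa(T)$. Then $\log k_G(X)\ge\kappa$, and the following hold.

(a) $\log\nu(X)=o(\log k_G(X))$ as $|T|\to\infty$, uniformly in $s$ and $G$.

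(b) $\log|X|\le C\bigl(\kappa^{-1}\log|T|+s\kappa^3e^{-\kappa/4}\bigr)\log k_G(X)$.
\end{lem}

\begin{proof}
Put $k^*=k^*(T)$. Counting the orbits of $\Aut(X)$ gives $k_G(X)\ge\binom{s+k^*-1}{s}\ge k^*$.

If $s\le\sqrt{k^*}$, then $\log k_G(X)\ge s\kappa/2$. This gives (b), and (a) follows from $\nu(X)\le\nu(T)^s$ and Lemma \ref{orders}.

If $s>\sqrt{k^*}$, put $t=\lfloor e^{\kappa/4}\rfloor$. Then $k_G(X)\ge\binom{s+t}{t}\ge s^{t/2}$. On the other hand, Lemma \ref{simple}(b) gives $\log|X|\le Cs\kappa^3$ and $\log\tau(|X|)\le C\kappa^3\log s$. Both assertions follow.
\end{proof}

\begin{lem}\label{exponent}
If $G$ has an abelian normal section of exponent $\prod_pp^{e_p}$, then $\prod_pp^{\lfloor e_p/3\rfloor}\le k(G)$.
\end{lem}

\begin{proof}
Put $t_p=\lfloor e_p/3\rfloor$. Passing to a quotient, we may assume that $G$ has an abelian normal subgroup $A$, written additively, whose $p$-component $A_p$ has exponent $p^{3t_p}$. Choose $v_p\in A_p$ of order $p^{3t_p}$, and put $Z=\sum p^{2t_p}A_p$ and $z=\sum p^{2t_p}v_p$.

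Let $g\in\C_G(z)$ and $n=|gA|$, and let $\varphi$ be the endomorphism $1+g+\dots+g^{n-1}$ of $A$. For $a\in A$ we have $(ga)^n=g^n+\varphi(a)$. Suppose that $p^{t_p}\nmid n$. Then $p^{2t_p}\varphi(v_p)=np^{2t_p}v_p\ne0$, so $p^{t_p}\varphi(v_p)\notin Z$. Hence $p^{t_p+1}$ divides $|gaZ|$ for a proportion at least $1-1/p$ of the choices of the $p$-component of $a$.

Thus, whether or not $p^{t_p}$ divides $n$, the mean of $|gaZ|_p$ is at least $p^{t_p}$. These $p$-parts are independent as $a$ ranges over $A$. Therefore the mean of $|gZ|$ over $g\in\C_G(z)$ is at least $\prod p^{t_p}$. By Lemma \ref{basic}(b),
\[
k(G)=\frac1{|G|}\sum_{g\in G}|\C_G(g)|\ge\frac1{|G|}\sum_{g\in G}|gZ|\,|\C_Z(g)|
\ge\frac{|z^G|}{|G|}\sum_{g\in\C_G(z)}|gZ|\ge\prod_pp^{t_p}.\qedhere
\]
\end{proof}

The next lemma is a version, for several primes at once, of an eigenvalue argument familiar from the theory of rational groups; compare \cite{Farias}.

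\begin{lem}\label{eigen}
Let $W=\prod_{p\in\sigma}W_p$ be a normal section of $G$, where $W_p$ is an elementary abelian $p$-group of dimension $w_p\ge1$. Then $\prod_{p\in\sigma}(p-1)/w_p\le k(G)^2$.
\end{lem}

\begin{proof}
Choose $v\in W$ with all components non-zero. The tuples $\xi\in\prod\bbF_p^\times$ with $\xi v\in v^G$ form a subgroup, and its cosets give distinct orbits on $W$. So its index is at most $k(G)$. For each $\xi$ in this subgroup, some element of $G$ has eigenvalue $\xi_p$ on $W_p$ for all $p$. One conjugacy class accounts for at most $\prod w_p$ such tuples.
\end{proof}

A group is \emph{$y$-smooth} if no prime greater than $y$ divides its order. Let $h_y(U)$ be the least $j$ such that $U$ has a normal series with $3j$ factors, possibly trivial, which are in turn abelian, semisimple and $y$-smooth. These three classes are closed under normal subgroups, quotients and subdirect products. So the series may be taken characteristic, and the class of groups with $h_y\le j$ has the same closure properties. Moreover $h_y(U)\le h_y(A)+h_y(U/A)$ for $A\trianglelefteq U$.

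\begin{lem}\label{series}
Fix $\beta\ge1$, and let $y$ be sufficiently large. If $U$ is a permutation group or a completely reducible linear group of degree $d\le y^\beta$, then $h_y(U)$ is bounded in terms of $\beta$.
\end{lem}

\begin{proof}
Call a group \emph{tame} if its $h_y$ is bounded in terms of $\beta$. For any group $B$, the quotient $B/\F^*(B)$ is a subdirect product of the groups of outer automorphisms induced by $B$ on its chief factors $X$ below $\F^*(B)$. If $X\cong T^s$ is non-abelian, this group lies in $\Out(T)\wr S_s$, and it is tame when $s\le y$. If $X$ is abelian, it is the irreducible linear group $B/\C_B(X)$.

Linear groups may be assumed irreducible over an algebraically closed field. Such a group $U$ is an extension of a subdirect product of normal subgroups of a primitive linear group $B$ by a permutation group, both of degree at most $d$. The group $\F^*(B)/\Z(B)$ is the direct product of an abelian group of order at most $d^2$ and at most $\log_2d$ non-abelian simple groups.

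If $d\le\sqrt y$, then the permutation group is $y$-smooth, and so are the groups $B/\C_B(X)$ for abelian $X$. Hence completely reducible groups of degree at most $\sqrt y$ are tame. If $d\le y^\beta$, then the groups $B/\C_B(X)$ have degree at most $2\beta\log_2y\le\sqrt y$, so $B$ is tame. It remains to treat permutation groups.

The socle of a primitive permutation group of degree at most $y^\beta$ has at most $\beta\log_2y$ simple factors, by the O'Nan--Scott theorem. So such a group is tame by the same argument. A maximal chain of block systems of a transitive group gives a normal series whose factors are subdirect products of normal subgroups of the primitive components. At most $\beta$ components have degree greater than $y$. The other factors are $y$-smooth, and consecutive ones can be merged. Hence transitive groups, and so all permutation groups, of degree at most $y^\beta$ are tame.
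\end{proof}

We end this section with the examples mentioned in the Introduction. Similar $p$-groups with few classes were studied by Kov\'acs and Leedham-Green \cite{KLG}.

\begin{lem}\label{example}
Let $p$ be a prime and $r$ an odd prime divisor of $p-1$. There is a group $G$ with $|\N(G)|=r$, $m(G)=(p^2-1)/r$ and $k(G)\ge p^2/3$.
\end{lem}

\begin{proof}
Put $n=r-1$. Let $L$ be the Lie algebra over $\bbF_p$ with basis $e_1,\dots,e_n$ and $[e_i,e_j]=(j-i)e_{i+j}$, where $e_i=0$ for $i>n$. Let $P$ be the group attached to $L$ by the Lazard correspondence. If $\zeta\in\bbF_p^\times$ has order $r$, then $e_i\mapsto\zeta^ie_i$ is a fixed-point-free automorphism. Let $G=P\rtimes C_r$ be the resulting Frobenius group.

Let $x\in L$ have first non-zero coordinate in position $i$. Its centralizer is spanned by $x$ and the $e_j$ with $j>n-i$. Hence these elements form $p(p-1)$ classes of $P$ of size $p^{n-i-1}$ if $i\le n/2$, and $p-1$ classes of size $p^{n-i}$ otherwise. Therefore
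\[
\N(G)=\{1,\ r,\ rp,\ \dots,\ rp^{n-2},\ p^n\}.
\]
The most frequent size is $rp^{n/2-1}$, which occurs $(p^2-1)/r$ times, and $k(G)=r+n(p^2-1)/(2r)\ge p^2/3$.
\end{proof}

If $r\ge p^\theta$, then these groups satisfy $|\N(G)|\ge m(G)^{\theta/(2-\theta)}$ and $3k(G)\ge m(G)^{2/(2-\theta)}$. By Baker and Harman \cite{BH} there are infinitely many such $p$ for $\theta=0.677$, and then $2/(2-\theta)>3/2$. As $\theta\to1$, the two exponents tend to $1$ and $2$.

\section{Proof of Theorem}

In this section $G$ is an arbitrary group, and we put
\[
k=k(G),\quad K=\log k,\quad \Lambda=\log K,\quad y=\sqrt K,\quad F=\F(G),\quad H=G/F.
\]
Asymptotic notation refers to $k\to\infty$, which by Landau's theorem is equivalent to $|G|\to\infty$. All estimates are uniform in $G$. A prime is \emph{large} if it exceeds $y$.

For $p\in\pi(F)$, let $L_p$ be the number of factors in a $G$-chief series of $\rmO_p(G)$. Put $\lambda=\prod_{p\in\pi(F)}L_p$.

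\begin{lem}\label{apriori}
(a) $\log|H|\le K^{O(1)}$, and $\log|X|\le K^{O(1)}$ for every chief factor $X$ of $G$.

(b) $h_y(H)=O(1)$.

(c) The sum of $\log k_G(X)$ over the non-abelian factors $X$ of a chief series of $G$ is $O(K\Lambda)$.
\end{lem}

\begin{proof}
Put $R=\R(G)$. By Lemmas \ref{PK} and \ref{basic}(c), $\log|G:R|$ and $\log k(R)$ are at most $K^{O(1)}$. Since $\Phi(R)\le F$, Lemma \ref{PK} applied to $R/\Phi(R)$ bounds $\log|H|$. A chief factor inside $F$ is centralized by $F$, so it has order at most $k|H|$. This proves (a).

The group $H$ is a subdirect product of the groups $G/\C_G(X)$, where $X$ runs over the chief factors. Each of them is an irreducible linear group of degree $K^{O(1)}$, or lies between $T^s$ and $\Aut(T)\wr S_s$ with $s\le K^{O(1)}$. So (b) follows from Lemma \ref{series}.

By Lemma \ref{basic}(a), the sum in (c) is at most $K$ within one semisimple normal section. Lemma \ref{layers}(a) and part (a) show that $O(\Lambda)$ such sections suffice.
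\end{proof}

\begin{lem}\label{dimension}
Let $\sigma$ be a set of large primes and $\prod_{p\in\sigma}W_p$ a normal section of $G$, where $W_p$ is an elementary abelian $p$-group of dimension $w_p\le K^{O(1)}$. Suppose that
\[
|\rmO_p(G/\C_G(W_p))|\le|W_p|^{1/10}\qquad\text{for all }p\in\sigma.
\]
Then $w_p\le\Lambda^{12}$ for all but $O(K/\Lambda^4)$ primes $p\in\sigma$.
\end{lem}

\begin{proof}
There are $O(\Lambda)$ dyadic ranges for $w_p$. So we may assume that $N\le w_p\le2N$ for all $p\in\sigma$, where $N\ge\Lambda^{12}$, and it suffices to show that $|\sigma|=O(K/\Lambda^5)$. Let $\Gamma_p\le\GL_{w_p}(p)$ be the completely reducible group induced by $G$ on the direct sum of the $G$-composition factors of $W_p$.

\step{(1) We may assume that every non-abelian composition factor $T$ of each $\Gamma_p$ satisfies $\log|T|/\kappa(T)=O(\sqrt N\log N)$.}

Suppose that $\Gamma_p$ has a composition factor of Lie type in characteristic $p$ and of rank greater than $\sqrt N$. Then $G$ has a chief factor $X$ of this type, and $\log k_G(X)\ge c\sqrt N$. Distinct primes give distinct chief factors. By Lemma \ref{apriori}(c) there are $O(K\Lambda/\sqrt N)=O(K/\Lambda^5)$ such primes, and we discard them.

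For the other primes, Lemma \ref{linear}(c) shows that all factors of Lie type have rank $O(\sqrt N)$. Alternating factors have degree $O(N)$, by Lemmas \ref{simple}(d) and \ref{linear}(a). Now (1) follows from Lemma \ref{simple}(b).

\medskip
Put $W=\prod_{p\in\sigma}W_p$ and $w=\sum w_p$, so that $|W|\ge y^w$. Let $\Gamma$ be the image of $G$ in $\prod\Gamma_p$, and let $b_1$ be the product of the orders of its non-abelian composition factors $T$ with $|T|>y^{1/100}$.

\step{(2) $|W|^{1/2}\le k^2b_1^6$.}

The image of $\R(\Gamma)$ in each $\Gamma_p$ is normal, hence completely reducible. By Lemmas \ref{linear}(b) and \ref{layers}(b), $\Gamma$ has an abelian normal subgroup $A$ of index at most $C^wb(\Gamma)^3$. By Lemma \ref{basic}(a), $|A|\le k|\Gamma:A|$. The hypothesis gives $|G:\C_G(W)|\le|W|^{1/10}|\Gamma|$. Therefore
\[
|W|\le k\,|G:\C_G(W)|\le k^2|W|^{1/10}C^{2w}b(\Gamma)^6 .
\]
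By Lemmas \ref{linear}(a) and \ref{layers}(a), $\Gamma_p$ has at most $3w_p$ non-abelian composition factors. Hence $b(\Gamma)\le y^{3w/100}b_1\le|W|^{3/100}b_1$. Also $C^{2w}\le|W|^{1/10}$ for large $k$. This proves (2).

\step{(3) Conclusion.}

Let $X\cong T^s$ be a non-abelian chief factor of $\Gamma$ with $|T|>y^{1/100}$. It is a chief factor of some $\Gamma_p$, so $s\le6N$. Moreover $\kappa(T)\ge c\Lambda^{1/3}$ by Lemma \ref{simple}(b). By (1), Lemma \ref{chief}(b) and $N\ge\Lambda^{12}$,
\[
\log|X|=O(N/\Lambda^5)\log k_G(X).
\]
Summing by Lemma \ref{apriori}(c), we get $\log b_1=O(KN/\Lambda^4)$. Since $\log|W|\ge|\sigma|N\Lambda/2$, step (2) gives $|\sigma|=O(K/\Lambda^5)$.
\end{proof}

\begin{lem}\label{primes}
Let $Y$ be a nilpotent normal section of $G$. Then $|\pi(Y)|=O(K/\Lambda)$. For all but $O(K/\Lambda^4)$ primes $p$, every chief factor of $G$ in $\rmO_p(Y)$ has dimension at most $\Lambda^{12}$.
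\end{lem}

\begin{proof}
At most $\sqrt K$ primes are not large. For each large $p\in\pi(Y)$, choose a chief factor $W_p$ in $\rmO_p(Y)$ of largest dimension $w_p$. The product of the $W_p$ is a normal section of $G$, and $\rmO_p(G/\C_G(W_p))=1$. So Lemma \ref{dimension} gives the second assertion. If $p$ is large and $w_p\le\Lambda^{12}$, then $(p-1)/w_p\ge K^{1/4}$. By Lemma \ref{eigen} there are at most $8K/\Lambda$ such primes.
\end{proof}

\begin{lem}\label{count}
Let $\sigma_0\subseteq\sigma$ be sets of primes with $|\sigma|=O(K/\Lambda)$ and $|\sigma_0|=O(K/\Lambda^3)$. Consider the families $(f_p)_{p\in\sigma}$ of non-negative integers with
\[
\sum_{p\in\sigma\setminus\sigma_0}f_p\le K\Lambda^{O(1)}\qquad\text{and}\qquad f_p\le K^{O(1)}\ \text{ for }p\in\sigma_0 .
\]
There are $k^{o(1)}$ such families, and each satisfies $\prod_p(1+f_p)=k^{o(1)}$.
\end{lem}

\begin{proof}
For suitable integers $t=O(K/\Lambda)$ and $M=K\Lambda^{O(1)}$, the number of families is at most $\binom{M+t}{t}K^{O(|\sigma_0|)}=\exp(O(K\log\Lambda/\Lambda))$. The product $\prod(1+f_p)$ counts the families bounded above by $(f_p)$.
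\end{proof}

Let $a_p$ be the number of composition factors of $H$ of order $p$.

\begin{lem}\label{top}
We have $a_p\le\Lambda^{O(1)}$ for all but $O(K/\Lambda^3)$ primes $p$. Moreover, $\nu(H)=k^{o(1)}$.
\end{lem}

\begin{proof}
By Lemma \ref{apriori}(b), $H$ has a characteristic series of bounded length whose factors are abelian, semisimple or $y$-smooth. Composition factors of large prime order occur only in its abelian factors.

Let $Y$ be an abelian factor, and let $a_p'$ count the composition factors of order $p$ above $Y$. Put $W_p=Y/Y^p$, of dimension $w_p$. Since $Y$ centralizes $W_p$, we have $|\rmO_p(G/\C_G(W_p))|\le p^{a_p'}$. Apply Lemma \ref{dimension} to the large primes with $w_p\ge10a_p'$. It shows that $w_p\le\max(10a_p',\Lambda^{12})$ for all but $O(K/\Lambda^4)$ primes.

By Lemma \ref{exponent}, the exponent $p^{e_p}$ of $\rmO_p(Y)$ satisfies $e_p\le\Lambda^3$ for all but $O(K/\Lambda^3)$ primes. As $|\rmO_p(Y)|\le p^{e_pw_p}$, the first assertion follows by induction down the series.

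By Lemma \ref{basic}(c), it remains to show that $\nu(Y)=k^{o(1)}$ for each factor $Y$ of the series. If $Y$ is $y$-smooth, then $\tau(|Y|)\le K^{O(y)}=k^{o(1)}$. If $Y$ is abelian, then $\tau(|Y|)\le\prod_{p\in\pi(Y)}(1+a_p)=k^{o(1)}$, by Lemmas \ref{primes} and \ref{count}.

If $Y$ is semisimple, write $Y=Y_0\times X_1\times\dots\times X_t$. Here $Y_0$ is $y$-smooth, and the $X_i$ are chief factors of $G$ whose simple factors have order greater than $y$. Since $\sum\log k_G(X_i)\le K$, Lemma \ref{chief}(a) gives $\sum\log\nu(X_i)=o(K)$.
\end{proof}

From now on, $w_p$ is the largest dimension of a chief factor of $G$ in $\rmO_p(G)$, for $p\in\pi(F)$.

\begin{lem}\label{upper}
$|\N(G)|\le\lambda\,k^{o(1)}$. If $\Phi(G)=1$, then $|\N(G)|=k^{o(1)}$.
\end{lem}

\begin{proof}
For $x\in G$ we have
\begin{equation}\label{split}
|\C_G(x)|=|\C_F(x)|\,|\C_G(x)F/F| .
\end{equation}
Hence $|\N(G)|\le\tau(|F|)\,\nu(H)$, and $\nu(H)=k^{o(1)}$ by Lemma \ref{top}. By Lemmas \ref{primes} and \ref{count},
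\[
\tau(|F|)\le\prod_p(1+L_pw_p)\le\lambda\prod_p(1+w_p)=\lambda\,k^{o(1)} .
\]

Suppose that $\Phi(G)=1$. By Gasch\"utz's theorem, each $\rmO_p(G)$ is an elementary abelian group and a completely reducible $G$-module. Also $|F|\le k|H|$. So Lemma \ref{dimension} applies to the groups $\rmO_p(G)$ themselves, and Lemma \ref{count} gives $\tau(|F|)=k^{o(1)}$.
\end{proof}

Call $p\in\pi(F)$ \emph{good} if $p$ is large, $w_p\le\Lambda^{12}$, and $a_p$ satisfies the bound of Lemma \ref{top}. All but $O(K/\Lambda^3)$ primes in $\pi(F)$ are good. Write $F=F_1\times F_2$, where $F_1$ is the product of the $\rmO_p(G)$ with $p$ good. Put $H_i=G/F\C_G(F_i)$ for $i=1,2$.

\begin{lem}\label{good}
$\log|H_1|\le K\Lambda^{O(1)}$.
\end{lem}

\begin{proof}
Let $D$ be the intersection of the centralizers of the chief factors of $G$ in $F_1$. Then $D\ge F\C_G(F_1)$, and $D/\C_G(F_1)$ is a nilpotent group whose order involves only good primes. The Sylow $p$-subgroup of $D/F\C_G(F_1)$ has order at most $p^{a_p}$, so it has derived length $O(\log\Lambda)$.

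The group $G/D$ is a subdirect product of irreducible linear groups of degree at most $\Lambda^{12}$ in odd characteristic. By Lemma \ref{linear}(b), $\R(H_1)$ therefore has derived length $O(\log\Lambda)$.

Let $X\cong T^s$ be a non-abelian chief factor of $H_1$. It is a section of one of these linear groups. By Lemmas \ref{simple}(d) and \ref{linear}(a), both $s$ and the degree or rank of $T$ are $O(\Lambda^{12})$. Hence
\[
\log|X|\le\Lambda^{O(1)}\kappa(T)\le\Lambda^{O(1)}\log k_G(X).
\]
Lemmas \ref{apriori}(c) and \ref{layers}(b) now give $\log|H_1:\R(H_1)|\le K\Lambda^{O(1)}$.

For a term $A$ of the derived series of $\R(H_1)$, Lemma \ref{basic}(a) gives $|H_1:A'|\le k|H_1:A|^2$. So $K+\log|H_1:A|$ at most doubles at each step. There are $O(\log\Lambda)$ steps, and the lemma follows.
\end{proof}

\begin{lem}\label{lower}
$m(G)\ge\lambda\,k^{-o(1)}$.
\end{lem}

\begin{proof}
Call $x\in G$ \emph{typical} if $|\C_{F_i}(x)|\le4k|H_i|$ for $i=1,2$. This property is invariant under conjugation. For $p\in\pi(F)$, let $p^{c_p(x)}$ be the order of the centralizer of $x$ in $\rmO_p(G)$.

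\step{(1) At least half of the elements of each coset of $F$ are typical. The typical elements have $k^{o(1)}$ distinct class sizes, and each of them satisfies $\prod_p(1+c_p(x))=k^{o(1)}$.}

The mean of $|\C_{F_i}(x)|$ over $G$ is $k_G(F_i)\le k$. Its mean over a coset $gF$ equals its mean over $gF\C_G(F_i)$, and so is at most $k|H_i|$. Markov's inequality gives the first assertion.

Let $x$ be typical. By Lemma \ref{good}, the sum of $c_p(x)$ over the good primes is at most $K\Lambda^{O(1)}$. For the other primes $c_p(x)\le K^{O(1)}$, by Lemma \ref{apriori}(a). The remaining assertions follow from Lemmas \ref{count} and \ref{top} and from \eqref{split}.

\step{(2) Each $\rmO_p(G)$ has a $G$-invariant series with at most $E_p$ factors, all elementary abelian, where $\prod_p(1+E_p)(1+\log L_p)=k^{o(1)}$.}

By Lemma \ref{basic}(a), $\prod(L_p+1)\le k$, so $\sum\log L_p\le K$. The derived length $d_p$ of $\rmO_p(G)$ is at most $1+\log_2(L_pw_p)$. As $|\pi(F)|=O(K/\Lambda)$ and $w_p\le K^{O(1)}$, we have $\sum d_p=O(K)$.

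For each $p$, choose a factor of the derived series of $\rmO_p(G)$ of largest exponent $p^{e_p}$. The product of these factors is a normal section of $G$, so $\sum e_p=O(K)$ by Lemma \ref{exponent}. Take $E_p=d_pe_p$ and apply Lemma \ref{count}.

\medskip
Fix $G$-chief series $\rmO_p(G)=N_{p,0}>\dots>N_{p,L_p}=1$, with factors $Z_{p,j}=N_{p,j-1}/N_{p,j}$. Put
\[
z_{p,j}(x)=|\C_{Z_{p,j}}(x)|-1,\qquad z_p(x)=\sum_{j=1}^{L_p}z_{p,j}(x).
\]
Since $F$ centralizes all chief factors, these numbers depend only on $xF$.

\step{(3) Every typical element $x$ satisfies $|\C_G(x)|\ge k^{-o(1)}\prod_pz_p(x)$.}

We may assume that all $z_p(x)$ are positive. Let $r_{p,j}$ be the number of $i\le j$ with $z_{p,i}(x)>0$. Choose $j=j_p$ to maximize $z_{p,j}(x)r_{p,j}$, and put $r_p=r_{p,j_p}$. On the indices with $z_{p,j}(x)>0$, the numbers $r_{p,j}$ take the values $1,2,\dots$ once each. Hence
\begin{equation}\label{harmonic}
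z_p(x)\le z_{p,j_p}(x)\,r_p\,(1+\log L_p).
\end{equation}
Put $M=\prod_pN_{p,j_p-1}$, and write $|xM|=\prod_pp^{b_p}$. Applying Lemma \ref{basic}(b) to the normal section $\prod_pZ_{p,j_p}$, we get
\begin{equation}\label{cent}
|\C_G(x)|\ge\prod_{p\in\pi(F)}p^{b_p}z_{p,j_p}(x).
\end{equation}

Fix $p\in\pi(F)$, and let $u$ and $v$ be the $p$-part and the $p'$-part of $x$. Since $u^{p^{b_p}}$ is a $p$-element of $M$, it acts trivially on $P=\rmO_p(G)/N_{p,j_p-1}$. The element $v$ has non-trivial fixed points on at least $r_p-1$ chief factors in $P$. By coprime action, $|\C_P(v)|\ge p^{r_p-1}$.

By (2), $P$ has a $G$-invariant series with at most $E_p$ elementary abelian factors $V$. On $\C_V(v)$ the Jordan blocks of $u$ have size at most $p^{b_p}$. With Lemma \ref{basic}(b), this gives
\[
\dim\C_V(v)\le p^{b_p}\dim\C_V(x)\le p^{b_p}c_p(x).
\]
Summing over the factors, we obtain $r_p\le1+E_pc_p(x)p^{b_p}\le(1+E_p)(1+c_p(x))p^{b_p}$. Together with \eqref{harmonic} and \eqref{cent}, this shows that
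\[
|\C_G(x)|\ge\prod_p\frac{z_p(x)}{(1+\log L_p)(1+E_p)(1+c_p(x))}.
\]
Now (3) follows from (1) and (2).

\step{(4) Conclusion.}

For each choice of indices $(j_p)$, the mean of $\prod_pz_{p,j_p}(x)$ over $G$ is the number of orbits of $G$ on $\prod_p(Z_{p,j_p}\setminus\{1\})$, which is at least $1$. There are $\lambda$ choices, so the mean of $\prod_pz_p(x)$ is at least $\lambda$. By (1) and (3), the number of classes of typical elements is
\[
\frac1{|G|}\sum_{x\text{ typical}}|\C_G(x)|\ \ge\ \frac{k^{-o(1)}}{2|G|}\sum_{x\in G}\prod_pz_p(x)\ \ge\ \lambda\,k^{-o(1)} .
\]
By (1), these classes have only $k^{o(1)}$ distinct sizes. So one size occurs at least $\lambda\,k^{-o(1)}$ times.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Lemmas \ref{upper} and \ref{lower}, $|\N(G)|\le m(G)\,k^{o(1)}$. Hence
\[
k\le m(G)\,|\N(G)|\le m(G)^2\,k^{o(1)},
\]
and so $k\le m(G)^{2+o(1)}$. It follows that $k^{o(1)}=m(G)^{o(1)}$, and therefore $|\N(G)|\le m(G)^{1+o(1)}$. This proves (a). Part (b) is the second assertion of Lemma \ref{upper}, combined with $m(G)\ge k/|\N(G)|$.
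\end{proof}

\end{document}
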